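\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
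\begin{center}
{\large A short proof of Scognamillo's abelianization theorem\\
for the Hitchin system of a reductive group}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geq 2$ with canonical bundle
$K$, let $G$ be a connected complex reductive group, and let $\cM$ be the moduli
space of stable $G$-bundles on $C$. The invariant polynomials of $G$ define the
Hitchin map $\cH:T^*\cM\to\cK$. For the classical groups Hitchin \cite{hi}
described its general fibre through Jacobians and Prym varieties. Arbitrary
groups were taken up by Faltings \cite{fa} and Donagi \cite{do}. If $T$ is a
maximal torus and $W$ the Weyl group, a generic $\phi\in\cK$ determines a Galois
covering $\Ct\to C$ with group $W$. The $W$-invariant classes of $T$-bundles on
$\Ct$ form a group $\widehat\cP$, whose identity component $\cP_0$ is an abelian
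variety.

Scognamillo \cite{sc} attached an explicit $T$-bundle $\cT(P,s)$ on $\Ct$ to
every point $(P,s)$ of $\cH^{-1}(\phi)$. Her theorem says that this bundle lies
in $\widehat\cP$, and that the fibres of $\cT$ are finite, with an explicit
bound. They are single points when $(G,G)$ is simply connected, and also when the
Dynkin diagram has no component $B_l$, $l\geq1$. Moreover $\dim\cP_0=\dim\cM$, so
that, after a translation, each component of $\cH^{-1}(\phi)$ covers a dense open
subset of $\cP_0$.

We give a short proof of all these statements. Near a fixed point of a simple
reflection $s_\al$, put $s$ in triangular form and look only at its
$\al$-block
$\left(\begin{smallmatrix} z/2&a\\0&-z/2\end{smallmatrix}\right)$. The
reflection exchanges the two eigenlines, which are spanned by $(1,0)$ and
$(a,-z)$. The vector $(a,-z)$ does most of the work (Lemma \ref{key}). The two
lines must meet at the fixed point, so $a\neq0$ there. Hence $(a,-z)$ never
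vanishes and defines a lift of $s_\al$ to the $T$-bundle, which proves
invariance. At the fixed point this lift is multiplication by $\av(a)$, and this
controls the fibres of $\cT$.

The proof in \cite{sc} puts $s$ in normal form at the ramification points of all
roots, compares \v{C}ech cocycles, and distinguishes three cases according as a
group of semisimple rank one is built on $Sl(2)$, $PGl(2)$ or $Gl(2)$. The
approach now standard is that of Donagi and Gaitsgory \cite{dg}, in the form
given by Ng\^o \cite[\S2]{ng}. It constructs the group scheme of regular
centralizers from Kostant's theory, describes it on $\Ct$ by reduction to the
same three groups, and treats Higgs bundles as torsors. This yields more than we
prove, since it allows singular coverings. To deduce the theorem above from it,
one must also show that $s$ is everywhere regular, and pass from equivariant
bundles to invariant classes. The argument below needs no regular centralizers,
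Kostant section, gerbes or group cohomology, and no list of groups of rank one.
Regularity of $s$ is a by-product.

Several ingredients are borrowed. The construction of $\cT$ is Scognamillo's. So
are the induction on the height of a root and the idea of normalizing an
isomorphism at one point for each simple root, after which only signs remain. The
coefficients $a$ play the role of the trivializations $\beta_i$ of \cite{dg}. Our
lift of $s_\al$ is modelled on the Gelfand--Graev action on the regular part of
$T^*(G/U)$, due to Ginzburg and Riche \cite[\S5.5]{gr} (see also \cite{gk}). No
result of \cite{sc,dg,ng,gr,gk} is used.

\section{The Hitchin map and the covering $\Ct$}

Fix a Borel subgroup $B=TU$ with unipotent radical $U$. Let $N$ be the normalizer
of $T$, and let $\lieg$ and $\liet$ be the Lie algebras of $G$ and $T$. Put
$r=\dim T$ and $h=\dim Z(G)$. The roots, positive roots and simple roots are
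denoted by $R\supset R^+\supset\Delta$. We use one letter for a root $\al$ and
its differential, and write $\av:\CC^*\to T$ for its coroot. The character group
of $T$ is $X(T)$, and its dual is $X(T)^*$.

A \emph{pair} $(P,s)$ consists of a principal $G$-bundle on $C$ and a section of
$\ad P\otimes K$. As in \cite{sc}, $T^*\cM$ means the moduli space of pairs with
$P$ stable; it has pure dimension $2\dim\cM$. Let $\sigma_1,\dots,\sigma_r$ be
homogeneous generators of $\CC[\lieg]^G=\CC[\liet]^W$, of degrees $d_i$. Then
\[
\cH(P,s)=(\sigma_1(s),\dots,\sigma_r(s))\in\cK=\bigoplus_i H^0(C,K^{d_i}),
\]
and $\dim\cK=\dim\cM=(g-1)\dim G+h$ (see \cite{hi}). Since very stable bundles
exist (\cite{la}, \cite{fa}), $\cH$ maps each component of $T^*\cM$ onto $\cK$.
We need this only to know that the fibres are not empty.

Given $\phi\in\cK$, let $\Ct$ be the subscheme of the total space of
$\liet\otimes K$ defined by $\sigma_i(\eta)=\phi_i$ for all $i$. The projection
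$\pi:\Ct\to C$ is finite, and its fibres are the $W$-orbits. For each root $\al$,
the map $\eta\mapsto\al(\eta)$ is a section of $\pi^*K$. Its zero scheme $D_\al$
consists of the fixed points of $s_\al$. We recall the proof of a well-known
fact.

\begin{lem}\label{generic}
For generic $\phi$, the curve $\Ct$ is smooth and connected, and the $D_\al$,
$\al\in R^+$, are reduced, pairwise disjoint divisors.
\end{lem}

\begin{proof}
The $K^{d_i}$ are globally generated, so $\{(\phi,\eta):\eta\in\Ct\}$ is a bundle
of affine spaces over $\liet\otimes K$, of total dimension $\dim\cK+1$. In it the
equations $\al(\eta)=0$ define smooth hypersurfaces, any two of which meet in
dimension $\dim\cK-1$. Generic smoothness for the projections to $\cK$ gives
everything except connectedness. Now $\pi^*K$ has positive degree on each
connected component of $\Ct$. So each component meets every $D_\al$, and is
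therefore preserved by every $s_\al$. As $W$ is transitive on the fibres of
$\pi$, there is only one component.
\end{proof}

From now on $\phi$ is as in the lemma. Each $D_\al$ has
$d=\deg\pi^*K=|W|(2g-2)$ points. Put $D=\sum_{\al\in R^+}D_\al$,
$\Ct_0=\Ct\setminus D$ and $C_0=\pi(\Ct_0)$. Stabilizers of points of $\liet$ are
generated by reflections, so $W$ acts freely on $\Ct_0$, and $q\in D_\al$ has
stabilizer $\{1,s_\al\}$. Once $K$ is trivialized near $\pi(q)$, the function
$z=\al(\eta)$ is a local coordinate at $q$, and $z^2$ is one at $\pi(q)$. Every
root is conjugate to a simple root, so
\begin{equation}\label{simple}
C\setminus C_0=\bigcup_{\al\in\Delta}\pi(D_\al).
\end{equation}

Classes of $T$-bundles on $\Ct$ form the group $\Pic(\Ct)\otimes X(T)^*$, which
we write additively. The group $W$ acts on both factors, and we write ${}^w\tau$
for the diagonal action. Concretely, the fibre of ${}^{s_\al}\tau$ at $\eta$ is
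$\tau_{s_\al\eta}$, with $T$ acting through $s_\al$.

\begin{defin}
Put $\widehat\cP=[\Pic(\Ct)\otimes X(T)^*]^W$. The generalized Prym variety is
the subgroup $\cP=[J(\Ct)\otimes X(T)^*]^W$. The common identity component of
these groups is denoted by $\cP_0$.
\end{defin}

\section{The dimension of $\cP$}

\begin{prop}\label{dim}
$\dim\cP=\dim\cM$.
\end{prop}

\begin{proof}
The Lie algebra of $\cP$ is $H^1(\Ct,\cO\otimes\liet)^W=H^1(C,E)$, where
$E=(\pi_*\cO\otimes\liet)^W$ is a vector bundle of rank $r$ with
$h^0(E)=\dim\liet^W=h$. The evaluation map $\pi^*E\to\cO\otimes\liet$ is an
isomorphism on $\Ct_0$. For $q\in D_\al$, germs of $E$ at $\pi(q)$ are
$\liet$-valued germs $\xi$ at $q$ with $\xi(-z)=s_\al\xi(z)$. A basis of
$\ker\al\subset\liet$, together with $z$ times the coroot, is thus a local basis
of $E$. So the determinant of the evaluation map has divisor $D$, and
$\deg E=-\deg D/|W|=-|R|(g-1)$. By Riemann--Roch,
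\[
h^1(E)=h+(r+|R|)(g-1)=h+(g-1)\dim G.\qedhere
\]
\end{proof}

\section{The main results}

Let $(P,s)$ be a pair with invariants $\phi$. Stability plays no role before
Definition \ref{defF}. We regard $s$ as a map $P\to\lieg\otimes K$ with
$s(pk)=\Ad(k^{-1})s(p)$ for $k\in G$. Over $C_0$ its values are regular
semisimple. Hence the diagonalizing frames
\[
P_N=\{p\in P|_{C_0}: s(p)\in\liet\otimes K\}
\]
form a reduction of $P|_{C_0}$ to $N$, and $s:P_N\to\Ct_0$ is a reduction of
$\pi^*P|_{\Ct_0}$ to $T$. The resulting algebraic section of $\pi^*P/B$ extends
to $\Ct$, because $G/B$ is projective. Let $P_B\subset\pi^*P$ be the $B$-bundle
so obtained, and let
\[
\tau=\tau(P,s)=P_B/U .
\]
This is a $T$-bundle on $\Ct$, and we identify its restriction to $\Ct_0$ with
$P_N$. Fix a square root $K^{1/2}$ of $K$ and put
$K_\rho=\pi^*K^{1/2}\otimes\sum_{\beta\in R^+}\beta^\vee$.

\begin{thm}\label{inv}
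The class $\cT(P,s)=\tau(P,s)+K_\rho$ is $W$-invariant.
\end{thm}

We need some notation. Choose root vectors $X_\ga$, $\ga\in R^+$. When a simple
root $\al$ is under discussion, a matrix in $Sl(2)$ stands for its image under
the homomorphism $Sl(2)\to G$ with
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix}\mapsto\exp(cX_\al),\qquad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\mapsto\av(t).
\]
Thus $n_\al=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in N$
represents $s_\al$. Trivialize $K$ over an open set $V\subset C$. For $p\in P_B$
above $\eta\in\pi^{-1}(V)$ we can write
\[
s(p)=\eta+\sum_{\ga\in R^+}a_\ga(p)X_\ga ;
\]
this is clear over $\Ct_0$, and holds everywhere by continuity.

Suppose that $u=\exp\sum c_\ga X_\ga$ and
$\Ad(u)(\eta+\sum a_\ga X_\ga)=\eta+\sum a'_\ga X_\ga$. Expanding the exponential
shows that this equation is equivalent to
\begin{equation}\label{height}
\ga(\eta)\,c_\ga=a_\ga-a'_\ga+F_\ga\qquad(\ga\in R^+),
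\end{equation}
where $F_\ga$ collects the brackets of two or more root vectors. It is a
polynomial in $\eta$ and in the $a_\delta$, $c_\delta$ with $\delta$ of smaller
height than $\ga$, and it is zero for simple $\ga$. In particular, if $\al$ is
simple and $q\in D_\al$, then $a_\al$ is constant on the $U$-orbits above $q$. It
is thus a function on $\tau_q$, with $a_\al(xt)=\al(t)^{-1}a_\al(x)$ for
$t\in T$.

\begin{lem}\label{key}
Let $\al$ be a simple root and $z=\al(\eta)$. The map
\[
\theta:\tau_\eta\to\tau_{s_\al\eta},\qquad \theta(x)=x\,\av(z)^{-1}n_\al ,
\]
defined for $\eta\in\pi^{-1}(V)\cap\Ct_0$, extends holomorphically over all of
$\pi^{-1}(V)$. If $x$ lies above a point of $D_\al$, then
\begin{equation}\label{fixed}
a_\al(x)\neq0\qquad\mbox{and}\qquad\theta(x)=x\,\av(a_\al(x)).
\end{equation}
\end{lem}

\begin{proof}
Let $p=p(\eta)$ be a local holomorphic section of $P_B$, and put $a=a_\al(p)$.
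Let $U^\al$ be the normal subgroup of $U$ corresponding to
$R^+\setminus\{\al\}$. It is normalized by $T$ and by $n_\al$, since $\al$ is
simple. For $\eta\in\Ct_0$, let $pu$ be the diagonalizing frame in $pU$. Then
$\Ad(u)\eta=s(p)$, so (\ref{height}) gives $u\in\exp(-\frac az X_\al)U^\al$.
Therefore
\[
\theta(pU)=p\begin{pmatrix}1&-a/z\\0&1\end{pmatrix}
\begin{pmatrix}0&1/z\\-z&0\end{pmatrix}U
=p\begin{pmatrix}a&1/z\\-z&0\end{pmatrix}U .
\]
The class in $G/U$ of a matrix of $Sl(2)$ depends only on its first column. This
defines a morphism $j:\CC^2\setminus\{0\}\to G/U$, which induces an embedding
$\mathbf{P}^1\to G/B$. We have shown that
\begin{equation}\label{formula}
\theta(pU)=p\cdot j(a,-z).
\end{equation}

Let $\eta$ tend to $q\in D_\al$. Modulo $B$, the left side of (\ref{formula}) is
the fibre of $P_B$ at $s_\al\eta$. It tends to $p(q)B$, because $s_\al q=q$.
Hence $[a:-z]\to[1:0]$. If $a(q)$ were zero, $a/z$ would stay bounded, $z$ being
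a local coordinate. So $a(q)\neq0$.

Thus $(a,-z)$ vanishes nowhere, and (\ref{formula}) defines $\theta$
holomorphically at all points. Its values lie in $\tau_{s_\al\eta}$ by
continuity. Finally, $j(a,0)=\av(a)U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Let $\al$ be simple. Since $\theta(xt)=\theta(x)s_\al(t)$, the map $\theta$ is an
isomorphism $\tau\to{}^{s_\al}\tau$ over $\pi^{-1}(V)$, that is, a holomorphic
section of the $T$-bundle ${}^{s_\al}\tau-\tau$. The map $x\mapsto xn_\al$ is a
section of the same bundle over all of $\Ct_0$, and it equals $\theta\cdot\av(z)$
on each $\pi^{-1}(V)$. It is therefore a meromorphic section with divisor
$D_\al\otimes\av$, and
\[
{}^{s_\al}\tau-\tau=\pi^*K\otimes\av .
\]
On the other hand, $s_\al$ changes the sign of $\av$ and permutes the other
positive coroots, so ${}^{s_\al}K_\rho-K_\rho=-\pi^*K\otimes\av$. Hence
$\tau+K_\rho$ is fixed by the simple reflections, which generate $W$.
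\end{proof}

We turn to the fibres of $\cT$. Let $(P',s')$ be a second pair with invariants
$\phi$, and mark the objects attached to it with a prime. Suppose that
$m:\tau\to\tau'$ is an isomorphism. For $\al\in\Delta$ and $q\in D_\al$ put
\[
\ep_m(q)=\frac{a'_\al(m(x))}{a_\al(x)}\in\CC^*,\qquad x\in\tau_q .
\]
This number depends neither on $x$ nor on the trivialization of $K$, and it is
multiplicative under composition of isomorphisms. Fix a point $q_\al\in D_\al$
for each $\al\in\Delta$, and call $m$ \emph{normalized} if $\ep_m(q_\al)=1$ for
all $\al\in\Delta$. Multiplying $m$ by $t\in T$ divides $\ep_m$ by $\al(t)$ on
$D_\al$. The simple roots are linearly independent, so $T\to(\CC^*)^\Delta$ is
onto, and every isomorphism can be normalized.

\begin{lem}\label{descent}
Let $m:\tau\to\tau'$ be normalized. Then $m|_{P_N}$ is the restriction of an
isomorphism $f:(P,s)|_{C_0}\to(P',s')|_{C_0}$. For $\al\in\Delta$ and
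$q\in D_\al$:

{\rm(i)} $\av(\ep_m(q))=1$;

{\rm(ii)} $f$ extends across $\pi(q)$ if and only if $\ep_m(q)=1$.
\end{lem}

\begin{proof}
Fix $\al\in\Delta$. Both $\theta'\circ m$ and $m\circ\theta$ are isomorphisms
$\tau\to{}^{s_\al}\tau'$ over $\pi^{-1}(V)$. So
$\theta'(m(x))=m(\theta(x))\,\kappa(\eta)$ for a holomorphic $T$-valued function
$\kappa$. Over $\Ct_0$ this says that
\[
m(x)\,n_\al=m(xn_\al)\,\kappa(\eta)\qquad(x\in\tau_\eta),
\]
a relation that does not involve the trivialization of $K$. Hence $\kappa$ is
defined on all of $\Ct$, and is constant. By (\ref{fixed}), its value at
$q\in D_\al$ is $\av(\ep_m(q))$. Taking $q=q_\al$ gives $\kappa=1$, and (i)
follows.

It follows also that $m:P_N\to P'_N$ commutes with the $n_\al$. These generate
$N$ together with $T$, so $m$ is an isomorphism of $N$-bundles over $C_0$.
Extension of the structure group to $G$ gives $f$. We have $s'\circ f=s$, because
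both sides are equal to $\eta$ on $\tau_\eta\subset P_N$.

For (ii), choose holomorphic sections $p$ of $P_B$ and $p'$ of $P'_B$ near $q$
with $m(pU)=p'U$. Away from $q$ we have $f(p)=p'u$ with
$u=\exp\sum c_\ga X_\ga$, and $\Ad(u)s(p)=s'(p')$. So (\ref{height}) holds, with
$a_\ga$ and $a'_\ga$ holomorphic at $q$. If $\ep_m(q)=1$, then
$c_\al=(a_\al-a'_\al)/z$ is holomorphic at $q$. No other positive root vanishes
at $q$, so all the $c_\ga$ are holomorphic there, by induction on the height. In
local trivializations of $P$ and $P'$, the map $f$ is thus an even holomorphic
function of $z$ with values in $G$, and it extends across $\pi(q)$. Conversely,
an extension of $f$ carries $s$ to $s'$ and $P_B$ to $P'_B$, and induces $m$, all
by continuity. Then $\ep_m(q)=1$.
\end{proof}

Let $A$ be the set of positive roots $\al$ for which no $\lambda\in X(T)$
satisfies $\langle\lambda,\av\rangle=1$. Part (i) of the lemma says that
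$\ep_m(q)^{\langle\lambda,\av\rangle}=1$ for every character $\lambda$. Since
$\langle\al,\av\rangle=2$, a normalized $m$ satisfies
\begin{equation}\label{signs}
\ep_m=\pm1\ \mbox{ everywhere},\qquad
\ep_m=1\ \mbox{ on $D_\al$ for $\al\in\Delta\setminus A$}.
\end{equation}

\begin{thm}\label{inj}
The map $\cT:\cH^{-1}(\phi)\to\widehat\cP$ is injective whenever $A$ contains no
simple root. This is so in each of the following cases:

a) $(G,G)$ is simply connected;

b) no component of the Dynkin diagram of $G$ is of type $B_l$, $l\geq1$.
\end{thm}

\begin{proof}
If two pairs have the same image, choose a normalized $m:\tau\to\tau'$. By
(\ref{signs}), $\ep_m$ is identically $1$. By Lemma \ref{descent} and
(\ref{simple}), $f$ extends to an isomorphism of pairs over $C$.

In case a), the fundamental weights are characters of $T\cap(G,G)$ and extend to
$T$, so $A\cap\Delta=\emptyset$. For b), suppose that $\al\in A\cap\Delta$. The
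integers $\langle\lambda,\av\rangle$ form a group that contains $2$ and not $1$,
so all the Cartan integers $\langle\beta,\av\rangle$ are even. Every neighbour of
$\al$ in the Dynkin diagram is then a longer root, joined to $\al$ by a double
bond. This happens only in a component of type $B_l$, where $B_1=A_1$ and
$B_2=C_2$.
\end{proof}

\begin{thm}\label{bound}
For every $G$, a fibre of $\cT$ has at most $2^{|A\cap\Delta|(d-1)}$ points,
where $d=\deg\pi^*K$. In particular it has at most $2^{|A|(d-1)}$ points, which
is the bound of {\rm\cite{sc}}.
\end{thm}

\begin{proof}
Fix $(P,s)$ in the fibre. For each $(P',s')$ in the fibre choose a normalized
isomorphism $m':\tau\to\tau'$. If $\ep_{m'}=\ep_{m''}$, the function attached to
$m''\circ(m')^{-1}$ is identically $1$. Then $(P',s')\cong(P'',s'')$, by Lemma
\ref{descent} and (\ref{simple}). By (\ref{signs}), $\ep_{m'}$ is determined by
one sign at each point of $D_\al\setminus\{q_\al\}$, for $\al\in A\cap\Delta$.
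\end{proof}

\begin{rem}
By Lemma \ref{descent}(ii), the sign $\ep_m(q)$ depends only on $\pi(q)$. The
$W$-stable set $\bigcup_{\al\in A}D_\al$ lies over $2|A|d/|W|=4|A|(g-1)$ points
of $C$. If $A\neq\emptyset$, at least one of these signs is fixed by the
normalization, so the fibres have at most $2^{4|A|(g-1)-1}$ points. For
$SO(2l+1)$ one has $|A|=l$, and this number is the degree of the covering found
by Hitchin in \cite[\S4.3]{hi2}.
\end{rem}

To speak of components and dimensions, we must check that $\cT$ varies
algebraically.

\begin{lem}\label{family}
For an algebraic family of pairs with invariants $\phi$, parametrized by a normal
variety $S$, the map $S\to\widehat\cP$ given by $\cT$ is a morphism.
\end{lem}

\begin{proof}
We first show that each value of $s$ lies in only finitely many Borel
subalgebras. This is clear over $C_0$. At $\pi(q)$, with $q\in D_\al$ and $\al$
simple, solve (\ref{height}) by induction on the height, taking $c_\al=0$,
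$a'_\al=a_\al$ and all other $a'_\ga=0$. This conjugates the value to
$q+a_\al X_\al$, where $a_\al\neq0$. A Borel subalgebra containing this element
contains its Jordan components $q$ and $a_\al X_\al$. It therefore meets the
centralizer $\liet\oplus\lieg_\al\oplus\lieg_{-\al}$ of $q$ in a Borel subalgebra
containing $X_\al$, which must be $\liet\oplus\lieg_\al$. Only $|W|$ Borel
subalgebras contain $\liet$.

The diagonalizing frames of the family give a section of its $G/B$-bundle over
$S\times\Ct_0$. The closure of this section is proper and birational over
$S\times\Ct$, and we have just seen that its fibres are finite. By Zariski's main
theorem it is a section. So the bundles $P_B$ and $\tau$ form algebraic families.
\end{proof}

Let $\cH^{-1}(\phi)_c$ be a connected component of the fibre. There is a family
of pairs whose classifying map to $\cH^{-1}(\phi)_c$ is open and surjective (an
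atlas of the moduli stack). Let $S$ be the normalization of its reduced base.
Then $S\to\cH^{-1}(\phi)_c$ is a quotient map, so $\cT$ is continuous by Lemma
\ref{family}. It therefore sends $\cH^{-1}(\phi)_c$ into a single coset of
$\cP_0$.

\begin{defin}\label{defF}
Given a base point $(P_1,s_1)\in\cH^{-1}(\phi)_c$, let
\[
\cF_c:\cH^{-1}(\phi)_c\to\cP_0,\qquad \cF_c(P,s)=\cT(P,s)-\cT(P_1,s_1).
\]
\end{defin}

\begin{cor}
The map $\cF_c$ has finite fibres, and it is injective in cases a) and b) of
Theorem {\rm\ref{inj}}. Its image contains a nonempty Zariski open subset of
$\cP_0$.
\end{cor}

\begin{proof}
Only the last assertion remains. An irreducible component $Y$ of
$\cH^{-1}(\phi)_c$ has dimension at least $\dim T^*\cM-\dim\cK=\dim\cM$, which is
$\dim\cP_0$ by Proposition \ref{dim}. Let $S'$ be a component of $S$ that
dominates $Y$. By Theorem \ref{bound}, each fibre of the morphism $S'\to\cP_0$ is
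a finite union of fibres of $S'\to Y$. So its image is a constructible set of
dimension $\dim Y\geq\dim\cP_0$, and contains a nonempty open set.
\end{proof}

\subsection{The group $PGl(2)$}

We end by recovering the example of \cite{sc}, in which the bound of Theorem
\ref{bound} is attained. For $G=PGl(2)$ the curve $\Ct$ is the usual spectral
double covering. Its involution $w$ has $d=2\deg K$ fixed points. By \cite{hi}
and \cite{bnr}, the assignment $L\mapsto\mathbf{P}(\pi_*L)$ identifies
$\Pic(\Ct)/\pi^*\Pic(C)$ with the set of all pairs with invariants $\phi$. This
group has two components, distinguished by the parity of $\deg L$. The pairs with
$P$ stable form a dense open subset of each. The eigenline in $\pi^*\pi_*L$ is
$L(-D)$, with quotient $w^*L$. If we identify $T$ with $\CC^*$ by the positive
root, we get $\cT=L\otimes w^*L^{-1}$.

For a subset $I\subset D$, replacing $L$ by $L(I)$ leaves $\cT$ unchanged. The
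bundle $\cO(I)$ is a pull-back from $C$ exactly when $I=\emptyset$ or $I=D$.
Indeed, a lift of $w$ to $\cO(I)$ is unique up to a scalar, and it acts with
opposite signs over $I$ and over $D\setminus I$. Subsets of $D$ modulo
complementation thus form a group $(\ZZ/2\ZZ)^{d-1}$ that acts freely on each
fibre of $\cT$. The action is transitive by Theorem \ref{bound}, whose proof did
not use stability. For dimension reasons, $P$ is stable for all pairs in a
general fibre. The subsets of even cardinality are those that preserve the two
components. Hence the general fibre of $\cF_c$ is a torsor under
$(\ZZ/2\ZZ)^{d-2}$.

\begin{thebibliography}{BNR}

\bibitem[BNR]{bnr} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral
curves and the generalised theta divisor}, J. reine angew. Math. \textbf{398}
(1989), 169--179.

\bibitem[Do]{do} R.~Donagi, \emph{Spectral covers}, in: Current topics in complex
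algebraic geometry, MSRI Publ. \textbf{28} (1995), 65--86.

\bibitem[DG]{dg} R.~Donagi and D.~Gaitsgory, \emph{The gerbe of Higgs bundles},
Transform. Groups \textbf{7} (2002), 109--153; arXiv:math/0005132.

\bibitem[Fa]{fa} G.~Faltings, \emph{Stable $G$-bundles and projective
connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[GK]{gk} V.~Ginzburg and D.~Kazhdan, \emph{Differential operators on
$G/U$ and the Gelfand--Graev action}, arXiv:1804.05295.

\bibitem[GR]{gr} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$
and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015),
493--575; arXiv:1306.6754.

\bibitem[Hi1]{hi} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke
Math. J. \textbf{54} (1987), 91--114.

\bibitem[Hi2]{hi2} N.~Hitchin, \emph{Langlands duality and $G_2$ spectral
curves}, Q. J. Math. \textbf{58} (2007), 319--344; arXiv:math/0611524.

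\bibitem[La]{la} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke
Math. J. \textbf{57} (1988), 647--671.

\bibitem[Ng]{ng} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de
Lie}, Publ. Math. IH\'ES \textbf{111} (2010), 1--169; arXiv:0801.0446.

\bibitem[Sc]{sc} R.~Scognamillo, \emph{An elementary approach to the
abelianization of the Hitchin system for arbitrary reductive groups}, Compositio
Math. \textbf{110} (1998), 17--37; arXiv:alg-geom/9412020.

\end{thebibliography}
\end{document}
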